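\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\La}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Balancedness and cuts in extension graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berth\'e and Cecchi Bernales proved that a minimal dendric subshift which is balanced on letters is balanced on all factors, so that its frequencies are topological eigenvalues. We give a short proof. It rests on one counting identity, obtained by deleting an edge from an extension graph. We also prove their divisibility criterion for substitutions with rational frequencies, without towers, matrices or recognizability. As a complement, the same cuts show that the balance constant of a factor of a dendric subshift grows at most linearly with its length.
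\end{abstract}

\section{Introduction}\label{sec:intro}

A subshift is \emph{balanced} on a word $v$ when the length of a factor determines the number of occurrences of $v$ in that factor up to a bounded error. The notion goes back to the work of Morse and Hedlund on Sturmian words \cite{MH40}, where $v$ is a letter. Fagnot and Vuillon showed that Sturmian words are balanced on every factor $v$, with error at most $|v|$ \cite{FV02}, and Adamczewski studied the case of primitive substitutions \cite{Ada03}. For recent developments, see \cite{PS24,BCE26,EPS26}.

Balancedness does not pass from letters to factors in general, as the Thue--Morse word shows. This paper gives simpler proofs of the two main results of Berth\'e and Cecchi Bernales on this question \cite[Theorems 1.1 and 1.2]{BC19}.

\begin{theorem}\label{theo:dendric}
For a minimal dendric subshift, balancedness on letters is equivalent to balancedness on factors. When these properties hold, the frequency of each factor is an additive topological eigenvalue, and each cylinder is a bounded remainder set.
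\end{theorem}

\begin{theorem}\label{theo:sub}
Let $\sigma$ be a primitive substitution whose subshift $X_\sigma$ is balanced on a factor $v$ of rational frequency $p/q$, with $p$ and $q$ coprime. The following holds for all large $n$ and all letters $a,b,c$.
\begin{enumerate}
\item If $w$ is a return word to $a$, then $q$ divides $|\sigma^n(w)|$. In particular, $q$ divides $|\sigma^n(a)|$ when $aa$ is a factor of $X_\sigma$.
\item If $bac$ and $bc$ are factors of $X_\sigma$, then $q$ divides $|\sigma^n(a)|$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{theo:dendric} in \cite{BC19} has three steps. A lemma on group-valued functions on bipartite trees is proved by induction, removing leaves. A second induction places the characteristic function of every cylinder in the group generated by those of the shifted letter cylinders. Birkhoff sums of the elements of this group are then estimated. A later proof \cite[Corollary 5.5]{BCD21} covers all primitive unimodular proper $S$-adic subshifts. It uses recognizability and Kakutani--Rokhlin towers, and it applies to dendric subshifts through the theory of their return words \cite{BDD15}.

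From \cite{BC19} we keep the idea of treating a word $awb$ by induction on its length, using the extension graph of $w$. The three steps are replaced by the identity \eqref{eq:count} below, which gives the number of occurrences of $awb$ as an explicit signed sum of numbers of occurrences of shorter words. The identity comes from the fundamental cut of an edge in a tree, a standard tool of graph theory. Related linear algebra occurs in \cite{BCE26}, where letter-coboundaries are described by the connected components of an extension graph, and in the proof of Tijdeman's theorem by Andrieu and Cassaigne (see \cite{And26}).

The proof of Theorem~\ref{theo:sub} in \cite{BC19} uses the Gottschalk--Hedlund theorem \cite{GH55}, recognizability, two-letter towers and the eventual range of the two-letter substitution matrix. We only need one word whose occurrences are all congruent modulo $q$. It is supplied by Lemma~\ref{lem:marker}, which also gives the eigenvalues in Theorem~\ref{theo:dendric}. The extremal argument in that lemma is adapted from Kellendonk and Sadun's version of the Gottschalk--Hedlund theorem \cite{KS14}, and the link between eigenvalues and the lengths $|\sigma^n(w)|$ for return words $w$ goes back to Host \cite{Hos86}. The only outside facts used in the two proofs are the existence of invariant measures and the basic properties of minimality recalled in Section~\ref{subsec:words}.

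Section~\ref{sec:def} contains the definitions and the consequences of balancedness that hold in any minimal subshift. Theorem~\ref{theo:dendric} is proved in Section~\ref{subsec:baldend}. Section~\ref{subsec:linear}, which neither theorem depends on, gives a linear bound on balance constants. Theorem~\ref{theo:sub} is proved in Section~\ref{sec:sub}.

\section{Basic definitions}\label{sec:def}

\subsection{Words and subshifts}\label{subsec:words}

Let $\A$ be a finite alphabet and $\varepsilon$ the empty word. We write $|u|$ for the length of a word $u=u_0u_1\cdots$, $|u|_v$ for the number of occurrences in $u$ of a non-empty word $v$, and $u_{[i,j)}$ for $u_i\cdots u_{j-1}$.

A \emph{subshift} $(X,T)$ is a non-empty closed subset $X$ of $\A^{\Z}$ with $TX=X$, where $T$ is the shift. Its \emph{language} $\La(X)$ consists of the finite factors of its elements, and we assume that it contains $\A$. The \emph{cylinder} $[v]$ is the set of $x\in X$ with $x_{[0,|v|)}=v$, and $\chi_{[v]}$ is its characteristic function. The subshift is \emph{minimal} if all its orbits are dense. In that case each word of $\La(X)$ occurs in all sufficiently long words of $\La(X)$. A \emph{return word} to a letter $a$ is a word $w$ such that $wa$ belongs to $\La(X)$ and begins with $a$.

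\medskip

{\bf Substitutions.} A \emph{substitution} $\sigma$ is a non-erasing endomorphism of $\A^*$. It is \emph{primitive} if, for all large $n$, every letter occurs in every $\sigma^n(a)$, $a\in\A$. Its subshift $X_\sigma$ consists of the bi-infinite words each of whose factors occurs in some $\sigma^n(a)$. For primitive $\sigma$, this subshift is minimal and $\sigma$ maps $\La(X_\sigma)$ into itself (see \cite{Que10}).

\subsection{Balancedness and bounded remainder sets}

The \emph{balance constant} of a non-empty word $v\in\La(X)$ is
$$C_v=\sup\bigl\{\,|u|_v-|u'|_v \;:\; u,u'\in\La(X),\ |u|=|u'|\,\bigr\},$$
and $X$ is \emph{balanced on $v$} if $C_v$ is finite. It is \emph{balanced on letters} (resp.\ \emph{on factors}) if this holds for every letter (resp.\ every non-empty factor).

The cylinder $[v]$ is a \emph{bounded remainder set} if, for some number $\mu_v$, the quantity $|u|_v-|u|\mu_v$ is bounded on $\La(X)$. Then $|u|_v/|u|$ tends uniformly to $\mu_v$ as $|u|\to\infty$, so $\mu_v$ is the \emph{frequency} of $v$. The next fact is classical (see e.g.\ \cite{Ada03}).

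\begin{lemma}\label{lem:brs}
If $X$ is balanced on $v$, then $[v]$ is a bounded remainder set.
\end{lemma}

\begin{proof}
Let $\mu$ be a $T$-invariant probability measure on $X$, and let $u\in\La(X)$ have length $n\geq|v|$. The function $x\mapsto|x_{[0,n)}|_v$ stays within $C_v$ of $|u|_v$. So does its integral, which equals $(n-|v|+1)\mu([v])$.
\end{proof}

\subsection{Topological eigenvalues}

A real number $\theta$ is an \emph{additive topological eigenvalue} of $(X,T)$ if $f\circ T=e^{2\pi i\theta}f$ for some non-zero continuous function $f\colon X\to\mathbb C$. Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lemma}\label{lem:marker}
Let $X$ be minimal and balanced on $v$, and let $\delta>0$. There is a word $z\in\La(X)$ such that $\|(t-t')\mu_v\|<\delta$ whenever $z$ occurs at positions $t$ and $t'$ in a word of $\La(X)$.
\end{lemma}

\begin{proof}
Fix $x\in X$. Every word of $\La(X)$ occurs in $x$, so it is enough to consider occurrences in $x$. Define $s\colon\Z\to\R$ by
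$$s(0)=0,\qquad s(n+1)-s(n)=\chi_{[v]}(T^nx)-\mu_v.$$
By Lemma~\ref{lem:brs}, $D=\sup s-\inf s$ is finite. Choose $i,j$ with $s(j)-s(i)>D-\delta$, and set $z=x_{[-N,N+|v|)}$, where $N=\max(|i|,|j|)$.

If $z$ occurs in $x$ at position $t-N$, then $s(t+k)=s(t)+s(k)$ for $|k|\leq N$. If it also occurs at position $t'-N$, we get
$$D\geq s(t+j)-s(t'+i)>s(t)-s(t')+D-\delta.$$
By symmetry, $|s(t)-s(t')|<\delta$. The lemma follows, since $s(n)\equiv-n\mu_v \pmod 1$.
\end{proof}

The next statement is usually deduced from the Gottschalk--Hedlund theorem.

\begin{proposition}\label{prop:eigen}
If $X$ is minimal and balanced on $v$, then $\mu_v$ is an additive topological eigenvalue.
\end{proposition}

\begin{proof}
Fix $x\in X$. Given $\delta>0$, take $z$ as in Lemma~\ref{lem:marker}, and $R$ such that every factor of length $R$ contains $z$. If $T^mx$ and $T^nx$ agree on $[0,R)$, then $z$ occurs in $x$ at positions $m+k$ and $n+k$ for some $k$, so $\|(m-n)\mu_v\|<\delta$. Hence $T^nx\mapsto e^{2\pi in\mu_v}$ is well defined and uniformly continuous on the dense orbit of $x$. Its continuous extension to $X$ is the required function.
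\end{proof}

\section{Balancedness of dendric words}\label{sec:dendric}

\subsection{Extension graphs}

The \emph{extension graph} $\E(w)$ of $w\in\La(X)$ is the bipartite graph with a left vertex $a$ for each letter such that $aw\in\La(X)$, a right vertex $b$ for each letter such that $wb\in\La(X)$, and an edge $(a,b)$ whenever $awb\in\La(X)$. The subshift $X$ is \emph{dendric} if all these graphs, including $\E(\varepsilon)$, are trees.

\subsection{From letters to factors}\label{subsec:baldend}

For a non-empty word $u$, let $u^-$ be $u$ without its last letter, and let $u^+$ be $u$ without its first letter.

\begin{proof}[Proof of Theorem~\ref{theo:dendric}]
Let $awb\in\La(X)$, where $a$ and $b$ are letters. Delete the edge $(a,b)$ from $\E(w)$, and let $A$ and $B$ be the sets of left and right vertices of the component containing the left vertex $a$. Since $\E(w)$ has no cycle, $b\notin B$. Every other edge has both ends in this component or neither. Hence, for every edge $(c,e)$ of $\E(w)$,
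\begin{equation}\label{eq:cut}
\one_{(c,e)=(a,b)}=\one_{c\in A}-\one_{e\in B}.
\end{equation}
Let $u\in\La(X)$ be non-empty. Summing \eqref{eq:cut} over all occurrences in $u$ of words of the form $cwe$ gives
\begin{equation}\label{eq:count}
|u|_{awb}=\sum_{c\in A}|u^-|_{cw}-\sum_{e\in B}|u^+|_{we}.
\end{equation}
Comparing \eqref{eq:count} for two factors of the same length, we obtain
$$C_{awb}\leq\sum_{c\in A}C_{cw}+\sum_{e\in B}C_{we}.$$
The words on the right are shorter than $awb$. By induction on the length, balancedness on letters thus implies balancedness on factors. The converse is trivial, and the remaining assertions are Lemma~\ref{lem:brs} and Proposition~\ref{prop:eigen}.
\end{proof}

\begin{remark}
The induction uses neither minimality nor the connectedness of $\E(w)$. In any subshift where $\E(w)$ has no cycle for $|w|\geq m$, balancedness on the factors of length $m+1$ implies balancedness on all longer factors.
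\end{remark}

\subsection{A linear bound on balance constants}\label{subsec:linear}

Iterating the inequality above bounds $C_v$ exponentially in $|v|$. Cutting at each position of $v$ gives a linear bound, in the spirit of the Sturmian bound of \cite{FV02}.

For $i,j\geq0$, define $\E_{i,j}(w)$ like $\E(w)$, with words of length $i$ as left vertices and words of length $j$ as right vertices. These are among the generalized extension graphs of \cite{BDD15}. We identify the edges of $\E_{i,j}(w)$ with the corresponding factors of length $i+|w|+j$. The following lemma is known, and we include a proof for completeness.

\begin{lemma}\label{lem:gen}
In a dendric subshift, every $\E_{i,j}(w)$ is connected, and every $\E_{i,j}(\varepsilon)$ is a tree.
\end{lemma}

\begin{proof}
We use induction on $i+j$. The graph is a star if $ij=0$, and it is $\E(w)$ if $i=j=1$. Otherwise, assume by symmetry that $i\geq2$. Sorting the edges by the letter $c$ that precedes $w$ covers $\E_{i,j}(w)$ by copies of the connected graphs $\E_{i-1,j}(cw)$. The copies indexed by $c$ and $c'$ share a vertex whenever $c$ and $c'$ have a common neighbour in the connected graph $\E_{1,j}(w)$. So $\E_{i,j}(w)$ is connected.

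Let $N_n$ be the number of factors of length $n$. Counting vertices and edges in the trees $\E(w)$ with $|w|=n$ gives $N_{n+2}=2N_{n+1}-N_n$. Thus $N_n$ is affine in $n$, with $N_0=1$. The connected graph $\E_{i,j}(\varepsilon)$ has $N_i+N_j$ vertices and $N_{i+j}=N_i+N_j-1$ edges, so it is a tree.
\end{proof}

\begin{proposition}\label{prop:linear}
Every non-empty factor $v$ of a dendric subshift satisfies
$$C_v\leq|v|\sum_{a\in\A}C_a.$$
\end{proposition}

\begin{proof}
Let $n=|v|$, and let $u$ range over the factors of length $n$. For $0\leq i\leq n$, delete the edge $v$ from the tree $\E_{i,n-i}(\varepsilon)$. Let $P_i$ and $Q_i$ be the characteristic functions of the sets of left and right vertices in the component of the left vertex $v_{[0,i)}$. As in \eqref{eq:cut},
$$\one_{u=v}=P_i(u_{[0,i)})-Q_i(u_{[i,n)}).$$
For $i<n$, subtracting two consecutive identities gives
$$P_{i+1}(u_{[0,i+1)})-P_i(u_{[0,i)})=Q_{i+1}(u_{[i+1,n)})-Q_i(u_{[i,n)}).$$
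The left side depends only on $u_{[0,i+1)}$, and the right side only on $u_{[i,n)}$. For each letter $a$, their common value is therefore the same on adjacent edges of the connected graph $\E_{i,n-i-1}(a)$. So it depends only on the letter $u_i$, and we denote it by $\alpha_i(u_i)\in\{-1,0,1\}$. Since $P_0(\varepsilon)=1$ and $P_n(u)=\one_{u=v}$, summing over $i$ gives
$$\one_{u=v}=1+\sum_{i=0}^{n-1}\alpha_i(u_i).$$
Now let $y$ be a factor of length $m+n-1$, with $m\geq1$. Summing over its $m$ blocks of length $n$, we obtain
$$|y|_v=m+\sum_{i=0}^{n-1}\sum_{a\in\A}\alpha_i(a)\,|y_{[i,i+m)}|_a.$$
The bound follows by comparing two such factors $y$ of the same length.
\end{proof}

\subsection{Examples}

\begin{example}[Tribonacci substitution]
For $0\mapsto01$, $1\mapsto02$, $2\mapsto0$, the edges of $\E(\varepsilon)$ are $00$, $01$, $02$, $10$ and $20$. Deleting $00$ gives $A=\{0\}$ and $B=\{1,2\}$, and \eqref{eq:count} reads $|u|_{00}=|u^-|_0-|u^+|_1-|u^+|_2$.
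\end{example}

\begin{example}[Sturmian subshifts]
Here $C_0=C_1=1$, so Proposition~\ref{prop:linear} gives $C_v\leq2|v|$. If $0^{2k-1}$ is a factor, then so is $0^{k-1}10^{k-1}$, since $C_1=1$. These words contain respectively $k$ and $0$ occurrences of $0^k$, so $C_{0^k}\geq k$. Every $k$ occurs in this way for a suitable slope. The coefficient $|v|$ in Proposition~\ref{prop:linear} is thus optimal up to a factor $2$.
\end{example}

\section{Substitutions with rational frequencies}\label{sec:sub}

\subsection{A congruence for lengths}

Both parts of Theorem~\ref{theo:sub} are cases of the following statement.

\begin{proposition}\label{prop:cong}
Under the hypotheses of Theorem~\ref{theo:sub}, for all large $n$, the class of $|\sigma^n(y)|$ modulo $q$ depends only on the first and last letters of the non-empty word $y\in\La(X_\sigma)$.
\end{proposition}

\begin{proof}
Let $z$ be given by Lemma~\ref{lem:marker} with $\delta=1/q$. Since $p$ and $q$ are coprime, any two positions of $z$ in a word of $\La(X_\sigma)$ are congruent modulo $q$. By primitivity, for all large $n$ and every letter $a$, the word $z$ occurs in $\sigma^n(a)$, say at position $r_a$. If $y$ begins with $b$ and ends with $c$, then $z$ occurs in $\sigma^n(y)$ at positions $r_b$ and $|\sigma^n(y)|-|\sigma^n(c)|+r_c$. Hence $|\sigma^n(y)|\equiv r_b-r_c+|\sigma^n(c)|\pmod q$.
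\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sub}]
Apply Proposition~\ref{prop:cong} to the words $wa$ and $a$ for the first assertion, and to the words $bac$ and $bc$ for the second. If $aa$ is a factor, then $a$ is itself a return word to $a$.
\end{proof}

\begin{remark}
As in \cite{BC19}, the threshold can be made explicit. Let $d=|\A|$, and let the matrix $M=(|\sigma(b)|_a)_{a,b}$ act on $G=(\Z/q\Z)^d$. The subgroups $M^nG$ decrease strictly until they stabilize, which takes at most $d\log_2q$ steps, and $M$ permutes the final subgroup. Each sequence $|\sigma^n(y)|\bmod q$ is therefore periodic from that point on. So Theorem~\ref{theo:sub} holds for all $n\geq d\log_2q$.
\end{remark}

\subsection{An example}

\begin{example}[Thue--Morse substitution]
The subshift of $\sigma\colon0\mapsto01$, $1\mapsto10$ is balanced on letters, because its elements are concatenations of the blocks $01$ and $10$. The factor $00$ has frequency $1/6$, and $6$ never divides $|\sigma^n(0)|=2^n$. By Theorem~\ref{theo:sub}, the subshift is not balanced on $00$, as shown in \cite{BC19} (see \cite{PS24} for another short proof). Here $\E(\varepsilon)$ is a cycle of length $4$, so deleting an edge does not disconnect it and the argument of Section~\ref{subsec:baldend} does not apply.
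\end{example}

\end{document}
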